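\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Mb}{\overline{M}}
\numberwithin{equation}{section}
\title{Two-ended minimal surfaces of least total absolute curvature:\\
a short proof in every genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short proof that in every genus $\gamma$ there is a complete minimal surface in $\mathbb{R}^3$ with two ends and total absolute curvature $4\pi(\gamma+2)$, the least possible value apart from the catenoid. Fujimori and Shoda proved this for $\gamma=1$ and for even $\gamma$. We also give a short proof of their theorem characterizing their examples by symmetry.
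\end{abstract}

\section{Introduction}

The topology of a complete minimal surface in $\mathbb{R}^3$ bounds its total absolute curvature from below. To attain such a bound one must solve a period problem, whose size grows with the genus unless many symmetries are imposed. For surfaces with two ends, we solve this problem in every genus by one application of Brouwer's fixed point theorem.

Our proofs use only two results from the theory of minimal surfaces.

\begin{theorem}[Weierstrass representation \cite{O}]\label{th:W}
Let $g$ be a meromorphic function and $dh$ a holomorphic $1$-form on a Riemann surface $M$. Suppose that $dh$ vanishes exactly at the zeros and poles of $g$, and to the same order. Put
\[
\Phi=\bigl(g^{-1}-g,\ i(g^{-1}+g),\ 2\bigr)\,dh,\qquad
\omega=\overline{dh/g}-g\,dh .
\]
If the period condition
\begin{equation}\label{P}\tag{P}
\omega\ \text{and}\ \Re dh\ \text{are exact on }M
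\end{equation}
holds, then $f=\Re\int\Phi$ is a conformal minimal immersion with Gauss map $g$, and $d(f_1+if_2)=\omega$. Every non-planar conformal minimal immersion arises in this way.
\end{theorem}

\begin{theorem}[\cite{H,O,JM}]\label{th:O}
The immersion $f$ is complete and of finite total curvature if and only if $M=\Mb\setminus\{p_1,\dots,p_n\}$ with $\Mb$ compact, $g$ and $dh$ are meromorphic on $\Mb$, and $\Phi$ has a pole at each end $p_i$. The total absolute curvature is then $4\pi\deg(g)$. The multiplicities
\begin{equation}\label{eq:d}
d_i=|\ord_{p_i}g|-\ord_{p_i}dh-1
\end{equation}
are positive, and $2\deg(g)=2\gamma-2+\sum(d_i+1)$, where $\gamma$ is the genus of $\Mb$.
\end{theorem}

For $n=1$, the least degree of a non-planar surface is $\gamma+1$. It was attained by Chen and Gackstatter \cite{CG} for $\gamma=1,2$, and by Sato \cite{Sa} and Weber and Wolf \cite{WW} for all $\gamma$. For $n=2$, Schoen \cite{Sc} proved that only the catenoid has $d_1=d_2=1$. Every other surface with two ends therefore satisfies
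\begin{equation}\label{eq:ineq}
\deg(g)\ge\gamma+2,
\end{equation}
with equality when $(d_1,d_2)$ is $(1,3)$ or $(2,2)$. L\'opez \cite{L} classified the equality cases of genus zero. Fujimori and Shoda asked whether equality occurs in every genus, and proved that it does when $\gamma$ is $1$ or even \cite[Main Theorem 1]{FS}. Our first result contains theirs.

\begin{maintheorem}\label{main1}
For every $\gamma\ge0$ there is a complete conformal minimal immersion of finite total curvature, with genus $\gamma$ and two ends, for which equality holds in \eqref{eq:ineq}.
\end{maintheorem}

The Weierstrass data in our proof are due to Weber, who solved their period problem numerically (see \cite[Example 4.1]{FS}). Bardhan, Biswas, Fujimori and Kumar \cite{BBFK} studied these \emph{Angel surfaces} by extending the Teichm\"uller-theoretic method of Weber and Wolf. One version of their preprint asserts existence in every genus, while another gives sufficient conditions for adding handles. We use nothing from it.

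We regard Weber's period problem as a perturbation of the one-ended problem in \cite{Sa,WW}. Sato's topological treatment of that problem is the closest predecessor of our argument. The new step is Lemma~\ref{lm:key}, which says that the period defects form a vector field that pushes colliding branch points apart. It requires no induction on the genus, no evaluation of integrals and no distinction between parities of $\gamma$.

A \emph{symmetry} of $f$ is a diffeomorphism $A$ of $M$ with $f\circ A=Of+v$ for some $O\in\mathrm{O}(3)$ and $v\in\mathbb{R}^3$. Our second result contains \cite[Main Theorem 2]{FS}. As in \cite[\S3]{FS}, the genus is assumed positive.

\begin{maintheorem}\label{main2}
Let $f$ be a complete conformal minimal immersion of finite total curvature, with genus $\gamma$, two ends and at least $4(\gamma+1)$ symmetries.
\begin{enumerate}
\item[\rm(a)] If $\gamma=1$ and $(d_1,d_2)=(1,3)$, then up to similarity $f$ is given by
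\[
w^2=z(1-z^2),\qquad g=cw,\qquad dh=i\,dz/z^2\qquad(c>0).
\]
\item[\rm(b)] If $\gamma\ge2$ and $(d_1,d_2)=(2,2)$, then $\gamma$ is even, and up to similarity $f$ is given by
\[
g^{\gamma+1}=z^2\Bigl(\frac{b-z}{1-bz}\Bigr)^{\gamma},\qquad dh=dz/z\qquad(0<b<1).
\]
\end{enumerate}
The ends lie over $z=0,\infty$. Exactly one $c$ in {\rm(a)}, and for each even $\gamma\ge2$ exactly one $b$ in {\rm(b)}, satisfies \eqref{P}.
\end{maintheorem}

These are the surfaces of \cite{FS}: replace $w$ by $iw$ in (a), and replace $z$ by $bz$ in (b), so that their parameter is $a=b^{-2}$. Like \cite{FS} and Hoffman and Meeks \cite{HM}, we pass to the quotient by a cyclic group of symmetries. We locate the zeros and poles of $dh$ first, which removes the enumeration of branching types carried out in \cite{FS}.

Section~\ref{sec:ex} proves Main Theorem~\ref{main1} and Section~\ref{sec:un} proves Main Theorem~\ref{main2}. Neither proof depends on the other. Section~\ref{sec:rem} lists some remaining problems.

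\section{Construction of surfaces for Main Theorem~\ref{main1}}\label{sec:ex}

\subsection{Weierstrass data}\label{sec:data}

Fix $\gamma\ge1$ and put $m=2\gamma$. Let $\Delta$ be the open simplex of all $a=(a_1,\dots,a_{m-1})$ with $0=a_0<a_1<\dots<a_m=1$. For $a\in\Delta$, let $\Mb$ be the compact Riemann surface of
\[
w^2=\prod_{j=0}^m(z-a_j)^{(-1)^j}.
\]
It is branched over $a_0,\dots,a_m,\infty$, so it has genus $\gamma$. Remove the points over $0$ and $\infty$ to obtain $M$. For $c,\varepsilon>0$ set
\[
g=cw\Bigl(1+\frac{\varepsilon}{z}\Bigr),\qquad dh=\Bigl(1+\frac{\varepsilon}{z}\Bigr)dz .
\]
Their zeros and poles are as follows.
\begin{center}
\begin{tabular}{|c||c|c|c|c|c|}\hline
$z$ & $0$ & $a_j$, $j$ odd & $a_j$, $j>0$ even & $-\varepsilon$ (two points) & $\infty$\\ \hline\hline
$\ord g$ & $-1$ & $-1$ & $1$ & $1$ & $-1$\\ \hline
$\ord dh$ & $-1$ & $1$ & $1$ & $1$ & $-3$\\ \hline
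\end{tabular}
\end{center}
Thus $\deg(g)=\gamma+2$, and by Theorems~\ref{th:W} and~\ref{th:O} only \eqref{P} remains to be checked.

The form $\Re dh=d(\Re z+\varepsilon\log|z|)$ is exact. The forms
\[
\frac{dh}{g}=\frac{dz}{cw},\qquad g\,dh=cw\Bigl(1+\frac{\varepsilon}{z}\Bigr)^2dz
\]
change sign under $(z,w)\mapsto(z,-w)$, which fixes both ends, so they have no residues. (The same data on $w^2=z$ therefore settle the case $\gamma=0$.)

For $1\le j\le m$, put $I_j=(a_{j-1},a_j)$. Let $\ell_j$ be a lift of a circle with real center that encloses $a_{j-1}$, $a_j$ and no other $a_i$. These cycles form a basis of $H_1(\Mb)$. On $I_j$ we have $w=\pm\theta_jG$, where $\theta_j$ is a constant of modulus one and
\[
G(x)=\prod_{i=0}^m|x-a_i|^{(-1)^i/2}.
\]
Shrinking the circle onto $I_j$ in the terms without $\varepsilon$ gives, for a suitable orientation,
\[
\oint_{\ell_j}\omega=2\theta_j\Bigl(\frac1c\int_{I_j}G^{-1}
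-c\Bigl(\int_{I_j}G+\varepsilon A_j+\varepsilon^2B_j\Bigr)\Bigr),
\]
where $A_j=\theta_j^{-1}\oint_{\ell_j}w\,dz/z$ and $B_j=(2\theta_j)^{-1}\oint_{\ell_j}w\,dz/z^2$. The numbers $A_j,B_j$ depend continuously on $a$. They are real, because on the circle $w/\theta_j$ takes opposite conjugate values at conjugate points. Define
\[
r_j^\varepsilon(a)=\frac{\int_{I_j}G+\varepsilon A_j+\varepsilon^2B_j}{\int_{I_j}G^{-1}},
\qquad
V_j^\varepsilon=(-1)^j\bigl(r_{j+1}^\varepsilon-r_j^\varepsilon\bigr)\quad(1\le j\le m-1).
\]
Then \eqref{P} says that $r_1^\varepsilon=\dots=r_m^\varepsilon=c^{-2}$. So it suffices to find, for some $\varepsilon>0$, a zero of the vector field $V^\varepsilon:\Delta\to\mathbb{R}^{m-1}$ at which the $r_j^\varepsilon$ are positive.

\subsection{Solving the period problem}

Write $r_j$ and $V$ for the values at $\varepsilon=0$, so that $r_j=\int_{I_j}G\big/\int_{I_j}G^{-1}>0$.

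\begin{lemma}\label{lm:key}
Let $a\to a^*\in\partial\Delta$ along a sequence in $\Delta$, and let $a_k^*=\dots=a_l^*=\xi$, with $k<l$, be a maximal block of equal limits. Then eventually $V_l(a)>0$ if $l<m$, and $V_k(a)<0$ if $k>0$.
\end{lemma}

\begin{proof}
The reflection $x\mapsto1-x$ exchanges the two assertions, so we prove the first. We take $l$ odd, so that $V_l=r_l-r_{l+1}$. For even $l$ the same argument applies to $G^{-1}$ and the ratios $1/r_j$. Put
\[
G_*(x)=\prod_{i=0}^m|x-a_i^*|^{(-1)^i/2},\qquad K=\lim_{x\downarrow\xi}G_*(x)^2 .
\]
Thus $0<K<\infty$ if $k$ is even, and $K=\infty$ if $k$ is odd. We show that
\[
\lim r_{l+1}<K\le\liminf r_l .
\]

\emph{The long interval $I_{l+1}$.} If $0<s_1\le s_2\le\dots\le1$, then the alternating product $s_1s_2^{-1}s_3\cdots$ lies in $[s_1,1]$. Apply this to the distances from $x$ to the $a_i$ on either side of $x$. It shows that $G(x)^2$ is the quotient of two such products, so
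\[
G(x)^{\pm1}\le\max_i|x-a_i|^{-1/2}\qquad(0<x<1).
\]
The functions $G^{\pm1}$ are therefore uniformly integrable, and they converge to $G_*^{\pm1}$ in $L^1(0,1)$. On $I^*=(\xi,a_{l+1}^*)$ we have
\[
\frac{2G_*'}{G_*}=\sum_{i\le l}\frac{(-1)^i}{x-a_i^*}+\sum_{i>l}\frac{(-1)^i}{x-a_i^*}\le0,
\]
since each sum alternates and its largest term is negative. Also $G_*$ is not constant there, as the exponents do not add up to zero. Hence $G_*<KG_*^{-1}$ on $I^*$, and $\lim r_{l+1}=\int_{I^*}G_*\big/\int_{I^*}G_*^{-1}<K$.

\emph{The short interval $I_l$.} On $I_l$ write $G^2=H\cdot(x-a_{l-1})/(a_l-x)$. By symmetry, the square root of the last fraction and its reciprocal have the same integral over $I_l$. Hence $r_l\ge\inf_{I_l}H$. The factors of $H$ coming from $a_k,\dots,a_{l-2}$ group into pairs
\[
(x-a_{i-1})/(x-a_i)\ge1\qquad(i\text{ odd}),
\]
with $1/(x-a_k)\to\infty$ left over if $k$ is odd. The product of the factors from outside the block tends uniformly on $I_l$ to a positive constant, which is $K$ if $k$ is even. In both cases $\liminf r_l\ge K$.
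\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main1}]
Let $e\in\Delta$ be the point $e_j=j/m$. We claim that for all $a$ near $\partial\Delta$,
\begin{equation}\label{eq:ray}
V(a)\ne\tau(a-e)\qquad\text{for all }\tau\ge0 .
\end{equation}
Otherwise \eqref{eq:ray} fails along a sequence as in Lemma~\ref{lm:key}. If $l<m$, then $V_l>0$ forces $a_l>l/m$, and if $l=m$, then $\xi=1$. In either case $\xi\ge l/m$. Likewise $\xi\le k/m$, which contradicts $k<l$.

Shrink $\overline\Delta$ slightly towards $e$ to obtain a compact simplex $\Delta'\subset\Delta$ with \eqref{eq:ray} on its boundary. By compactness, for small $\varepsilon>0$ the field $V^\varepsilon$ also satisfies \eqref{eq:ray} on $\partial\Delta'$, and all $r_j^\varepsilon$ are positive on $\Delta'$.

Suppose that $V^\varepsilon$ has no zero in $\Delta'$. Send each $a\in\Delta'$ to the point where the ray from $e$ in the direction $V^\varepsilon(a)$ meets $\partial\Delta'$. By Brouwer's theorem this map has a fixed point, and there \eqref{eq:ray} fails for $V^\varepsilon$. So $V^\varepsilon$ has a zero in $\Delta'$, and $c=(r_1^\varepsilon)^{-1/2}$ solves \eqref{P}.
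\end{proof}

\begin{remark}
With $\varepsilon=0$ and the point over $z=0$ put back, the same proof gives one-ended surfaces with $\deg(g)=\gamma+1$, as in \cite{Sa,WW}.
\end{remark}

\section{Uniqueness}\label{sec:un}

Let $f$ be as in Main Theorem~\ref{main2}. By Theorem~\ref{th:O}, $\deg(g)=\gamma+2$. We may replace $(g,dh)$ by $(1/g,-dh)$, or by $(e^{i\theta}g,r\,dh)$ with $\theta$ and $r\ne0$ real, since this changes $f$ by a similarity.

\subsection{Symmetry}

Every symmetry is holomorphic or antiholomorphic. It extends to $\Mb$ and permutes the ends, preserving their multiplicities. Rotate $f$ so that $g(p_1)=0$. A symmetry $A$ fixing $p_1$ then preserves the vertical direction, so $|g\circ A|=|g|$ and $f_3\circ A=\pm f_3+\text{const}$.

Let $\mathcal R$ be the group of holomorphic symmetries fixing both ends. As $\gamma\ge1$, it is finite and cyclic. Let $R$ be a generator and $N$ its order. Then
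\[
g\circ R=\zeta g,\qquad R^*dh=\sigma\,dh\qquad(\zeta^N=1,\ \sigma=\pm1).
\]
The index of $\mathcal R$ in the symmetry group is at most $2$ in case (a) and at most $4$ in case (b). So $N\ge4$ in case (a), and $N\ge\gamma+1\ge3$ in case (b).

Near a fixed point, an automorphism of finite order is $t\mapsto\lambda t$ in a suitable coordinate, where $\lambda$ is a root of unity of the same order. An eigenform of order $k$ at that point has eigenvalue $\lambda^{k+1}$.

\subsection{The case $\gamma=1$ with $(d_1,d_2)=(1,3)$}

With $p_1$ as the origin of the torus, $R$ is multiplication by a root of unity $\lambda$ of order $4$ or $6$. It has $|1-\lambda|^2$ fixed points, and it fixes both ends, so $N=4$. We may thus take $\Mb$ to be $w^2=z(1-z^2)$, with $R(z,w)=(-z,iw)$ and ends at $z=0,\infty$.

Since $\deg(g)=3$ is odd, $g$ is not invariant under $R^2$. Hence $g\circ R^2=-g$, and the points $z=0,\pm1,\infty$ are zeros or poles of $g$. There are no others, because every other orbit has four points. The points $z=\pm1$ form one orbit, and we may assume that they are zeros. They are then simple zeros, one end is a simple zero, and the other end is a triple pole. The translation exchanging the ends commutes with $R$, so we may put the pole at $z=\infty$. Thus $g=cw$, and we may take $c>0$.

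In $M$, the form $dh$ has simple zeros at $z=\pm1$ and no others. By \eqref{eq:d} it has a pole of order $1$ or $3$ at $z=0$. After scaling, $dh=\kappa\,dz/z^j$ with $|\kappa|=1$ and $j\in\{1,2\}$.

As in \S\ref{sec:data}, $\omega$ has no periods around the ends. Let $\ell$ be a lift of a circle around $[0,1]$. Then $\ell$ and $R(\ell)$ generate $H_1(\Mb)$, and $R^*\omega=\pm i\omega$. So $\omega$ is exact if and only if $\oint_\ell\omega=0$. Put $J_k=\oint_\ell z^kdz/w$, orienting $\ell$ so that $J_0,J_1>0$. Integrating $d(w/z^k)$ gives $(2k-1)J_{-k}=(2k-3)J_{2-k}$, so $J_{-1}=-J_1$ and $J_{-2}=J_2=J_0/3$. Therefore
\[
\oint_\ell\omega=\frac{\bar\kappa}{c}J_{-j}-\kappa c\,(J_{1-j}-J_{3-j})=
\begin{cases}
-\bar\kappa J_1/c-2\kappa cJ_0/3&(j=1),\\
\bar\kappa J_0/(3c)+2\kappa cJ_1&(j=2).
\end{cases}
\]
This can vanish only if $\kappa=\pm i$. For $j=1$, the form $\Re dh$ is then not exact. For $j=2$ it is exact, and \eqref{P} holds precisely when $c^2=J_0/(6J_1)$. This proves (a).

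\subsection{Weierstrass data for the case $(d_1,d_2)=(2,2)$}

\begin{lemma}\label{lm:ends}
At each end, $dh$ has a simple pole and $|\ord g|=2$. Moreover $\sigma=1$ and $\zeta\ne1$.
\end{lemma}

\begin{proof}
Let $R$ act by $t\mapsto\lambda t$ at $p_1$. There $dh/g$ has a triple pole, so $\zeta=\sigma\lambda^2$. Suppose that $\zeta=1$. Then $N=4$, and $R^2$ preserves $\Phi$. An involution reverses the cotangent space at a fixed point, and $\Phi$ has no zeros in $M$, so $R^2$ has no fixed point in $M$. Thus $\mathcal R$ acts freely on $M$. By the Riemann--Hurwitz formula $N$ divides $\gamma$, which is impossible since $N>\gamma$. So $\zeta\ne1$, and $g(p_2)$ is $0$ or $\infty$.

At either end, \eqref{eq:d} now gives $\ord dh=|\ord g|-3\ge-2$. A double pole would make $\sigma$ a root of unity of order $N\ge3$, so the poles of $dh$ are at most simple. There is a pole, since $f_3$ is a non-constant harmonic function. By the residue theorem both ends are simple poles. Hence $|\ord g|=2$ at both ends, and $\sigma=1$.
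\end{proof}

The next lemma is an instance of Riemann's bilinear relation.

\begin{lemma}\label{lm:stokes}
$g(p_2)=\infty$.
\end{lemma}

\begin{proof}
Otherwise $\psi=g\,dh$ is holomorphic on $\Mb$. With $F=f_1+if_2$ we have $d(F\bar\psi)=-\psi\wedge\bar\psi$. Near $p_j$ write $g=ut^2+\cdots$ and $dh=(\rho_j/t+\cdots)\,dt$, where $\rho_j$ is real by \eqref{P}. Then
\[
F=-\frac{\rho_j}{2\bar u\,\bar t^{\,2}}+O(|t|^{-1}),\qquad
F\bar\psi=\Bigl(-\frac{\rho_j^2}{2\bar t}+O(1)\Bigr)d\bar t .
\]
Stokes' theorem gives $i\int_M\psi\wedge\bar\psi=-\pi(\rho_1^2+\rho_2^2)$. But the left side is positive.
\end{proof}

\begin{lemma}\label{lm:quot}
The quotient $\Mb/\mathcal R$ is a sphere. It has a coordinate $z$ with $z(p_1)=0$ and $z(p_2)=\infty$ in which, after scaling $f$,
\begin{equation}\label{eq:form}
dh=\frac{dz}{z},\qquad g^N=Cz^2\Bigl(\frac{1-z/\alpha}{1-z/\beta}\Bigr)^{\gamma},\qquad
\frac{\beta}{\alpha}\in\mathbb{R}\setminus\{0,1\}.
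\end{equation}
The points over $\alpha$ and $\beta$ have non-trivial stabilizers.
\end{lemma}

\begin{proof}
By the last two lemmas, $g$ has $\gamma$ zeros and $\gamma$ poles in $M$, counted with multiplicity, and together they are the zeros of $dh$. Let $q\in M$ have a stabilizer of order $k$. Since $dh$ is invariant, $\ord_qdh=lk-1$ for some $l\ge1$, and the form induced on the quotient has order $l-1$ below $q$. The total multiplicity of $dh$ along the orbit of $q$ is $N(l-1/k)$. This is at most $\gamma<N$, so $l=1$.

The induced form thus has two simple poles and no zeros. So the quotient is a sphere, and $dh$ is a real multiple of $dz/z$. At a zero of $dh$ we have $k\ge2$, and the orbit has multiplicity at least $N/2>\gamma/2$. Hence $N\le2\gamma$, the zeros of $g$ in $M$ form a single orbit, and so do the poles. Let $\alpha$ and $\beta$ be their images. The invariant function $g^N$ is then determined by its divisor to be as in \eqref{eq:form}.

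At least $2(\gamma+1)>N$ symmetries fix both ends, so one of them is antiholomorphic. It normalizes $\mathcal R$ and preserves $|g|$. It therefore induces an antiholomorphic automorphism of the sphere fixing $0,\infty,\alpha,\beta$, so $\beta/\alpha$ is real.
\end{proof}

\subsection{Well-definedness}

For the data \eqref{eq:form} we have $R^*\omega=\zeta\omega$ with $\zeta\ne1$. So on a connected $R$-invariant set where $\omega$ is exact, exactly one primitive satisfies $F\circ R=\zeta F$. We call it the \emph{equivariant} primitive. Put $\mu=2/N$ and $\nu=\gamma/N$, both of which lie in $(0,1)$, and define
\[
\Pi(K,\varphi)=\int_0^1\frac{\varphi(t)-1}{t^{1+\mu}}\,dt-\frac1\mu-K^2\int_0^1\frac{t^{\mu-1}}{\varphi(t)}\,dt .
\]

\begin{lemma}\label{lm:arc}
Let $q$ lie over $\alpha$ or $\beta$, and suppose that the segment $z=t\,z(q)$, $0<t<1$, avoids $\alpha$ and $\beta$. On a lift of this segment ending at $q$, write $|g|=Kt^\mu/\varphi(t)$ with $\varphi(0)=1$. Continue the equivariant primitive $F$ near $p_1$ along the lift. Then $F(q)$ is a non-zero multiple of $\Pi(K,\varphi)$.
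\end{lemma}

\begin{proof}
In the coordinate $\tau=z^{1/N}$ at $p_1$, the function $g/\tau^2$ is a power series in $z$. Termwise integration of $\omega$ gives a primitive $\overline{\tau^{-2}u_1(z)}-\tau^2u_2(z)$ with $u_1,u_2$ holomorphic. It is equivariant, so it equals $F$. Along the segment, $F$ is thus a series in the powers $t^{j\pm\mu}$, $j\ge0$, and has no constant term. Also $g$ has a constant argument $\theta$ there, so $\omega=e^{i\theta}(|g|^{-1}-|g|)\,dt/t$. Integrating gives $F(q)=e^{i\theta}K^{-1}\Pi(K,\varphi)$.
\end{proof}

For $0\le b\le1$ put
\[
\varphi_b(t)=\Bigl(\frac{1-b^2t}{1-t}\Bigr)^{\nu},\qquad Q(b)=\Pi(b^{\mu+\nu},\varphi_b).
\]

\begin{lemma}\label{lm:Q}
The function $Q$ has a zero in $(0,1)$ if and only if $\mu+\nu>1$, and the zero is then unique.
\end{lemma}

\begin{proof}
The function $\varphi_b$ decreases from $(1-t)^{-\nu}$ to $1$ as $b$ goes from $0$ to $1$. So $Q$ is continuous and strictly decreasing on $[0,1]$, with $Q(1)=-2/\mu<0$. The value
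\[
Q(0)=\int_0^1\frac{(1-t)^{-\nu}-1}{t^{1+\mu}}\,dt-\frac1\mu
\]
increases strictly with $\nu$. It vanishes for $\nu=1-\mu$, because the integrand is then the derivative of $\bigl(1-(1-t)^\mu\bigr)/(\mu t^\mu)$.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main2}\,{\rm(b)}]
Translate $f$ so that $F=f_1+if_2$ is equivariant. At a point $q$ over $\alpha$ or $\beta$ the normal is vertical, so $F$ is injective near $q$. A non-trivial element $R^s$ fixing $q$ therefore has $\zeta^s\ne1$, which forces $F(q)=0$. Hence $\Pi(K,\varphi)=0$ on every segment as in Lemma~\ref{lm:arc}.

If $\beta/\alpha<1$, then the segment from $0$ to $\beta$ avoids $\alpha$, and on it
\[
\varphi(t)=\Bigl(\frac{1-t}{1-t\beta/\alpha}\Bigr)^\nu<1 .
\]
This gives $\Pi<0$, a contradiction. So $\beta/\alpha>1$. After rescaling $z$ and rotating $f$,
\[
g^N=c^Nz^2\Bigl(\frac{b-z}{1-bz}\Bigr)^\gamma\qquad(c>0,\ 0<b<1).
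\]
The segment from $0$ to $b$ gives $\Pi(cb^{\mu+\nu},\varphi_b)=0$. Replacing $(z,g)$ by $(1/z,1/g)$ changes $c$ to $1/c$, so also $\Pi(c^{-1}b^{\mu+\nu},\varphi_b)=0$. Thus $c=1$ and $Q(b)=0$.

By Lemma~\ref{lm:Q}, $N<\gamma+2$. So $N=\gamma+1$, and $b$ is uniquely determined. As $\gamma$ and $N$ are coprime, the equation for $g$ is irreducible and $\Mb$ is its Riemann surface. That surface has $\gcd(2,N)$ points over $z=0$, whereas $\Mb$ has only $p_1$. So $\gamma$ is even.

Conversely, let $\gamma\ge2$ be even, $N=\gamma+1$ and $Q(b)=0$, and consider the data in (b). The map $z$ is totally ramified at points $p_1,q_1,q_2,p_2$ over $0,b,1/b,\infty$ and unramified elsewhere. So the genus is $\gamma$, and
\[
(g)=2p_1+\gamma q_1-\gamma q_2-2p_2,\qquad (dh)=-p_1+\gamma q_1+\gamma q_2-p_2 .
\]
Since $\Re dh=d\log|z|$, it remains to show that $\omega$ is exact.

Let $D$ be the closed unit disc. The part of $M$ over $D\setminus[b,1]$ is a punctured disc, and the part over $D\setminus[-1,0]$ is a disc. Let $F_0$ and $F_1$ be the equivariant primitives on them; $F_0$ exists by termwise integration at $p_1$. We have $F_1(q_1)=0$, and $F_0\to0$ at $q_1$ along the lifts of $(0,b)$ by Lemma~\ref{lm:arc}. Every component of the overlap contains such a lift, so $F_0=F_1$ on the overlap. This gives a primitive $F$ over $|z|\le1$. The involution $S(z,g)=(1/\bar z,1/\bar g)$ preserves $\omega$ and fixes every point over $|z|=1$. So $F\circ S$ extends $F$ to a primitive on all of $M$.
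\end{proof}

\section{Remaining problems}\label{sec:rem}

Brouwer's theorem does not tell us how many zeros $V^\varepsilon$ has, and we do not know whether the surface in Section~\ref{sec:ex} is unique for each small $\varepsilon$. We also do not know whether $(d_1,d_2)=(2,2)$ occurs in odd genus $\gamma\ge3$. By Main Theorem~\ref{main2}, such a surface would have fewer than $4(\gamma+1)$ symmetries. The non-orientable problem discussed in \cite[\S4.2]{FS} is not addressed here.

\end{document}
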